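\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,yhmath,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\V}{\mathscr{V}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dcap}{\wideparen{\mathcal{D}}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DMod}{DMod}
\DeclareMathOperator{\QCoh}{QCoh}
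\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator*{\colim}{colim}

\title{\large\bf Analytic stratifications on algebraic stacks and a rigid-analytic geometric Langlands equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define the analytification of a compactly generated DG-category over a $p$-adic field in terms of its functors to complexes of Banach spaces. For a class of smooth algebraic stacks which includes $\Bun_G$, we prove that the analytification of the category of algebraic $\mathcal D$-modules is the category of analytic stratifications, or $\Dcap$-modules. We also compute the analytification of the spectral side of the de Rham geometric Langlands equivalence. Together with the algebraic equivalence, this gives a geometric Langlands equivalence for $\Dcap$-modules, for every curve and every reductive group.
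\end{abstract}

\tableofcontents

\section{Introduction}

The main result of this article is a geometric Langlands equivalence for $\Dcap$-modules on the rigid-analytic stack of $G$-bundles on a curve. Throughout, $K$ is an algebraically closed complete extension of $\mathbf Q_p$.

Ardakov--Wadsley \cite{AW} introduced the sheaf $\Dcap_X$ on a smooth rigid space $X$ as a quantisation of the rigid-analytic cotangent bundle. Derived categories of such modules with good functoriality were constructed by Bode \cite{Bode}, Rodr\'iguez Camargo \cite{RC24} and Soor \cite{Soor}. We use Soor's category $\Strat(X)$ of \emph{analytic stratifications}. It consists of the bornological quasi-coherent sheaves on the quotient of $X$ by the germ of its diagonal, and it contains the coadmissible $\Dcap_X$-modules as a full subcategory \cite{Soor25}.

The last two constructions are modelled on the theory of crystals of Gaitsgory--Rozenblyum \cite{GR}, which was developed for geometric Langlands. Let $C$ be a smooth projective connected curve over $K$, and let $G$ be a connected reductive group with dual group $\check G$. The main theorem of \cite{GLC} is an equivalence\footnote{We choose a square root of the canonical bundle of $C$ to identify half-twisted $\mathcal D$-modules on $\Bun_G$ with ordinary ones.}
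\begin{equation}\label{eq:GLC}
\mathbf L_G:\DMod(\Bun_G)\xrightarrow{\ \sim\ }\IndCoh_{\Nilp}(\LS_{\check G}),
\end{equation}
where $\LS_{\check G}$ is the derived stack of $\check G$-bundles with connection. One would like to know whether \eqref{eq:GLC} has an analytic counterpart. On the left, analytification imposes a growth condition on differential operators in local coordinates. On the right, it imposes a growth condition on functions on the moduli of connections. Since $\mathbf L_G$ is not local on $\Bun_G$, there is no evident relation between the two. We shall show that both are instances of one operation on DG-categories.

Let $\V=D(\mathsf{CBorn}_K)$ be the derived category of complete bornological spaces. Its compact objects are, up to retracts, the bounded complexes of Banach spaces of the form $c_0(S)$. Given a compactly generated DG-category $\C$, call $F:\C\to\V$ a \emph{Banach functor} if it preserves colimits and compact objects, and put
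\[
\C^{\an}:=(\C\otimes\V)\big/\{M : F(M)=0\text{ for all Banach functors }F\}.
\]
This depends only on $\C$.

\begin{thm}\label{thm:A}
Let $\Y$ be a smooth algebraic stack which is admissible in the sense of Definition \ref{defn:admissible}. For instance, $\Y$ may be a smooth separated scheme of finite type, the quotient of such a scheme by a connected linear algebraic group, or $\Bun_G$. There is a canonical equivalence
\[
\DMod(\Y)^{\an}\simeq\Strat(\Y^{\an}).
\]
\end{thm}

In particular, the algebraic $\mathcal D$-modules on $\Y$, as an abstract DG-category, determine the $\Dcap$-modules on $\Y^{\an}$.

To describe the spectral side, let $M_{\mathrm{dR}}$ be Simpson's coarse moduli space of $\check G$-connections. We choose a morphism $\LS_{\check G}\to B$ to a quasi-projective scheme which induces a closed immersion $M_{\mathrm{dR}}\to B$ (Lemma \ref{lem:B}). If $\LS_{\check G}$ is a classical stack, one can take $B=M_{\mathrm{dR}}$. Set
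\[
\IndCoh^{\an}_{\Nilp}(\LS_{\check G}):=\IndCoh_{\Nilp}(\LS_{\check G})\otimes_{\QCoh(B)}\QCoh(B^{\an}),
\]
where $\QCoh(B^{\an})$ is the category of \cite{Soor}. Thus the moduli of connections become analytic, while their automorphism groups remain algebraic. The result will turn out not to depend on $B$.

\begin{thm}[Rigid-analytic geometric Langlands]\label{thm:B}
There is a unique $\V$-linear equivalence $\mathbf L_G^{\an}$ which fits into a commutative square
\[
\begin{tikzcd}
\DMod(\Bun_G)\arrow[r,"\mathbf L_G"]\arrow[d]&\IndCoh_{\Nilp}(\LS_{\check G})\arrow[d]\\
\Strat(\Bun_G^{\an})\arrow[r,"\mathbf L_G^{\an}"]&\IndCoh^{\an}_{\Nilp}(\LS_{\check G}).
\end{tikzcd}
\]
\end{thm}

We use \eqref{eq:GLC} as an input, but nothing about its construction. The same argument therefore applies to other equivalences. For an abelian variety $A$, it turns the transform of Laumon and Rothstein into an equivalence $\Strat(A^{\an})\simeq\QCoh(A^{\natural,\an})$, where $A^\natural$ is the universal vector extension of the dual of $A$. All of these statements concern the full categories of stratifications; we do not identify the images of the coadmissible objects.

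The definition of $\C^{\an}$ is a categorical form of the Arens--Michael envelope, whose homological properties were studied by Taylor \cite{Taylor}, Pirkovskii \cite{Pirkovskii} and, over $p$-adic fields, Schmidt \cite{Schmidt}. Banach functors are analogous to the pseudo-perfect modules of To\"en--Vaqui\'e \cite{TV}. The description of the analytification of a scheme by an idempotent algebra at infinity is due to Clausen--Scholze \cite{CS}. For a smooth rigid space, Rodr\'iguez Camargo \cite{RC24} proved in the solid setting that analytic $\mathcal D$-modules embed fully faithfully in algebraic ones, and Step 1 of Proposition \ref{prop:affinoid} is the bornological version of his argument. The closest earlier results to Theorem \ref{thm:B} that we know are abelian: the analytic Cartier dualities of \cite{RC24,RC25}, and Viguier's transform on formal abelian schemes \cite{Viguier}.

\subsection{The content of this paper}

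\emph{In \S\ref{sec:categories}} we define $\C^{\an}$ and collect its formal properties.

\emph{In \S\ref{sec:fuchs}} we prove the one substantial estimate in the article. It says that every Banach functor kills the germ, along the boundary, of the $!$-extension of a $\mathcal D$-module of geometric origin. This is a version with Banach coefficients of Clark's convergence theorem \cite{Clark}. The role of the roots of the $b$-function is the same as in the work of Bitoun--Bode \cite{BB}.

\emph{In \S\ref{sec:affine}} we prove Theorem \ref{thm:A} for affine schemes.

\emph{In \S\ref{sec:stacks}} we prove it for stacks. The difficulty is that a Banach functor on a stack does not obviously come from a chart, so that $\DMod(\Y)^{\an}$ is not obviously local on $\Y$. We prove locality by induction over a decomposition of $\Y$ into smooth locally closed substacks, using \S\ref{sec:fuchs} to pass from one to the next.

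\emph{In \S\ref{sec:spectral}} we compute $\C^{\an}$ when $\C$ is proper over a quasi-projective scheme. The nilpotence of the singular support makes $\IndCoh_{\Nilp}(\LS_{\check G})$ such a category, and Theorem \ref{thm:B} follows.

\section{Analytification of DG-categories}\label{sec:categories}

\subsection{Banach functors}

We keep the conventions of \cite[\S2]{Soor} on $\V$. It is presentably symmetric monoidal and compactly generated by the spaces $c_0(S)$, and its compact objects are stable under tensor product. Banach spaces of countable type, such as finite modules over affinoid algebras, are isomorphic to some $c_0(S)$ and so are compact. Abstract vector spaces carry the fine bornology. All tensor products, limits and colimits are derived, and all radii lie in $|K^\times|$.

A \emph{DG-category} is a presentable stable $K$-linear $\infty$-category. Functors between them preserve colimits unless otherwise stated, and ``generated'' means generated under colimits and shifts. Write $\C_\V:=\C\otimes\V$. Since $\V$ is dualizable, this operation commutes with limits. We use the same symbol for a functor and its $\V$-linear extension. For a compact $c\in\C$, the extension of $\Hom(c,-)$ is denoted by $\uHom(c,-):\C_\V\to\V$.

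\begin{defn}
Let $\C$ be a compactly generated DG-category.
\begin{enumerate}[(i)]
\item A \emph{Banach functor} is a functor $\C\to\V$ which preserves compact objects.
\item An object of $\C_\V$ is \emph{negligible} if every Banach functor kills it. The negligible objects form a subcategory $\N(\C)$, and $\C^{\an}$ is the Verdier quotient $\C_\V/\N(\C)$.
\item An object $P\in\C_\V$ is a \emph{Banach object} if $\uHom(c,P)$ is compact for every compact $c\in\C$. We write $\Pp(\C)$ for the subcategory generated by the Banach objects.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:functorial}
If $\Phi:\C\to\C'_\V$ preserves compact objects, then it sends $\N(\C)$ into $\N(\C')$.
\end{lem}
\begin{proof}
The extension $\C'_\V\to\V$ of a Banach functor preserves compact objects, so its composite with $\Phi$ is a Banach functor.
\end{proof}

Let $\Oo_{\leqslant r}$ and $\Oo_{=r}$ be the algebras of functions on the disc $|y|\leqslant r$ and the circle $|y|=r$. Let $\Oo_{\geqslant r}$ be the algebra of functions on $|y|\geqslant r$ with at most a pole at infinity. It is the cone of $1-zy$ on $\Oo(|z|\leqslant r^{-1})\otimes K[y]$. These are idempotent $K[y]$-algebras, stable under $d/dy$, and Laurent expansion gives
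\begin{equation}\label{eq:cover}
K[y]\simeq\Oo_{\leqslant r}\times_{\Oo_{=r}}\Oo_{\geqslant r},\qquad
\Oo_{\leqslant r}\otimes_{K[y]}\Oo_{\geqslant r'}=0\quad(r<r').
\end{equation}
Put $\Oo_0^\dagger:=\colim_{r\to0}\Oo_{\leqslant r}$ and $\Oo_\infty^\dagger:=\colim_{r\to\infty}\Oo_{\geqslant r}$.

\begin{lem}\label{lem:bounded}
Let $V\in\V$ be compact, with an endomorphism $y$. Then $\Oo_{\geqslant r}\otimes_{K[y]}V=0$ for $r\gg0$.
\end{lem}
\begin{proof}
After adding a summand, $V$ is a bounded complex of projective Banach spaces and $y$ is a chain map. If $r$ exceeds the norms of its components, the geometric series inverts $1-zy$ on $\Oo(|z|\leqslant r^{-1})\otimes V$.
\end{proof}

Let $Y$ be a separated scheme of finite type. We only consider affinoid subdomains $U\subseteq Y^{\an}$ which lie in the analytification of an affine open $\Spec R$. The $R$-algebra $\Oo(U)$ defines, by direct image, an algebra $\Oo_U\in\QCoh(Y)_\V$.

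\begin{lem}\label{lem:flat}
For a finite $R$-module $E$, the object $\Oo(U)\otimes_RE\in\V$ is the Banach space $E^{\an}(U)$. Moreover $\Oo_U\otimes\Oo_{U'}\simeq\Oo_{U\cap U'}$.
\end{lem}
\begin{proof}
By flatness, a finitely generated free resolution of $E$ gives an exact resolution of $E^{\an}(U)$ by Banach spaces. It is strict by the open mapping theorem. For the second claim, apply this to $U\times U'$ and the structure sheaf of the diagonal.
\end{proof}

\subsection{$\mathcal D$-modules on quotient stacks}

A \emph{quotient stack} means a stack $\X=\widetilde X/H$, where $\widetilde X$ is a separated scheme of finite type and $H$ is a connected linear algebraic group. Its diagonal is affine. We write $\D(\X)$, $\N(\X)$ and $\Pp(\X)$ for $\C_\V$, $\N(\C)$ and $\Pp(\C)$ when $\C=\DMod(\X)$. The symbol $\otimes$ denotes the $!$-tensor product, with unit $\omega$. On smooth schemes we use left $\mathcal D$-modules, so that $\omega=\Oo$, and $f^!$ and $\otimes$ are the usual operations on the underlying $\Oo$-modules. We use the following facts from \cite{DG13,DG15}.

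\begin{itemize}
\item[$\star$] $\DMod(\X)$ is compactly generated by the $\mathcal D$-modules induced from coherent sheaves. For any $\Y$, one has $\DMod(\Y\times\X)=\DMod(\Y)\otimes\DMod(\X)$.
\item[$\star$] $\DMod(\X)$ is self-dual. The pairing $\langle M,N\rangle$ is the renormalized de Rham cohomology of $M\otimes N$, and $\Hom(c,N)=\langle\mathbf Dc,N\rangle$ for compact $c$, where $\mathbf D$ is Verdier duality. For schematic $f$, the functor $f_*$ is dual to $f^!$.
\item[$\star$] A coherent object is compact if it is the direct image of a bounded complex on a scheme of finite type.
\item[$\star$] For $f$ schematic, separated and of finite type, the partial left adjoint $f_!$ of $f^!$ is defined on holonomic complexes. It equals $\mathbf Df_*\mathbf D$ and commutes with smooth base change.
\end{itemize}

By self-duality, the Banach functors on $\DMod(\X)$ are exactly the functors $\langle-,P\rangle$ with $P$ a Banach object. For $\K\in\D(\Y\times\X)$ and $Q\in\D(\X)$, let $\K\star Q\in\D(\Y)$ be the result of pairing in the second variable. If $P$ is a Banach object, then $-\star P$ preserves compact objects, and hence negligible objects.

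For a function $f:\X\to\mathbf A^1$, write $\X_f$ for its non-vanishing locus. Write $\Oo_{|f|\leqslant r}$, $\Oo_{|f|\geqslant r}$ and $\Oo_f^\dagger$ for the pullbacks to $\D(\X)$ of $\Oo_{\leqslant r}$, $\Oo_{\geqslant r}$ and $\Oo_0^\dagger$. Finally, let $\kappa$ be the direct image of $\omega$ along $\widetilde X\to\X$.

\begin{lem}\label{lem:basic}
All stacks in this lemma are smooth quotient stacks.
\begin{enumerate}[(i)]
\item Let $h$ be schematic. If $h$ is smooth, then $h^!$ preserves negligible objects and $h_*$ preserves Banach objects. If $h$ is proper, then $h_*$ preserves negligible objects and $h^!$ preserves Banach objects. If $h$ is an open immersion and $h_*P$ is a Banach object, then so is $P$.
\item Let $a:Y\to\Y$ and $b:Y\to\X$ be morphisms from a scheme, and let $P$ be a Banach object on $\X$. Then $a_*b^!P$ is compact.
\item The object $\kappa$ is a finite extension of shifts of $\omega$, and $\omega$ lies in the subcategory generated by $\kappa$. The category $\Pp(\X)$ is generated by the objects $\kappa\otimes P$ with $P$ Banach. These are Banach objects, and are compact in $\D(\X)$.
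\item If $P$ is a Banach object, so is $\Oo_{|f|\leqslant r}\otimes P$.
\item If $M|_{\X_f}$ and $\Oo_f^\dagger\otimes M$ are negligible, so is $M$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Smooth pullback and proper direct image have colimit-preserving right adjoints, so they preserve compact objects. Apply Lemma \ref{lem:functorial} and duality. For an open immersion, $\uHom(h^!c,P)=\uHom(c,h_*P)$, and the objects $h^!c$ are compact generators.

(ii): We have $a_*b^!P=((a,b)_*\omega)\star P$, and $(a,b)_*\omega$ is compact.

(iii): The first sentence is pulled back from $\X=BH$. There the heart of the $t$-structure is the category of vector spaces, so $\kappa$ is a finite extension of shifts of $\omega$. Also $\kappa$ is compact, and $\langle\kappa,-\rangle$ is the conservative pullback to a point. So $\mathbf D\kappa$ is a compact generator, and hence so is $\kappa$. The rest follows from this and (ii).

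(iv): If $c$ is induced from a coherent sheaf, then $f$ acts on $V=\uHom(c,P)$, and $\uHom(c,\Oo_{|f|\leqslant r}\otimes P)=\Oo_{\leqslant r}\otimes_{K[y]}V$. This is the cone of an endomorphism of the compact object $\Oo_{\leqslant r}\otimes V$.

(v): Let $P$ be a Banach object. The function $f$ is invertible on the cone of $P\to\Oo_{|f|\leqslant r}\otimes P$. By (i) and (iv), this cone is the direct image of a Banach object on $\X_f$, so it pairs to zero with $M$. Letting $r\to0$ gives $\langle M,P\rangle=\langle\Oo_f^\dagger\otimes M,P\rangle=0$.
\end{proof}

\section{A convergence theorem}\label{sec:fuchs}

\subsection{Germs of $!$-extensions}

\begin{defn}
Let $\X$ be a smooth quotient stack. An object of $\DMod(\X)$ is \emph{geometric} if it lies in the thick subcategory spanned by the objects $a_!\omega$, where $a:\mathcal W\to\X$ is schematic, separated and of finite type, and $\mathcal W$ is smooth.
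\end{defn}

Geometric objects are holonomic and stable under smooth pullback. By equivariant completion \cite{Sumihiro} and equivariant resolution of singularities, every such $a$ extends to a proper schematic morphism $\overline{\mathcal W}\to\X$, with $\overline{\mathcal W}$ smooth and $\overline{\mathcal W}\setminus\mathcal W$ a strict normal crossings divisor. The $!$-extension of $\omega$ to $\overline{\mathcal W}$ is a finite extension of shifts of the dualizing objects of the closed strata. So it is enough to allow proper $a$ in the definition.

\begin{thm}\label{thm:fuchs}
Let $f$ be a function on a smooth quotient stack $\X$, let $j:\X_f\to\X$ be the inclusion, and let $\K\in\DMod(\X_f)$ be geometric. Then $\Oo_f^\dagger\otimes j_!\K$ is negligible.
\end{thm}
\begin{proof}
\textit{Step 1: Reductions.} We may assume that $\K=a_*\omega$, with $a:\mathcal W\to\X_f$ proper. Extend $ja$ to $\bar a:\overline{\mathcal W}\to\X$ as above. The boundary is the zero locus of $f\bar a$, because $a$ is proper. By the projection formula and Lemma \ref{lem:basic}(i), we may replace $\X$ by $\overline{\mathcal W}$. So assume that $\K=\omega$ and that $f^{-1}(0)$ is supported on a strict normal crossings divisor.

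The pairing of $\Oo_f^\dagger\otimes j_!\omega$ with a Banach object $P$ does not change if $P$ is replaced by $\Oo_{|f|\leqslant r}\otimes P$. For small $r$, the latter is the direct image of a Banach object on the complement of the fibres over the finitely many non-zero critical values of $f$. So we may also assume that $f$ is smooth on $\X_f$.

\textit{Step 2: The module $\mathcal D[s]f^s$.} In this proof we ignore overall shifts. Let $\mathsf W=K\langle t,\partial_t\rangle$ be the Weyl algebra. Put $s=-\partial_tt$, so that $ts=(s+1)t$, and let $\mathsf A\subseteq\mathsf W$ be generated by $s$ and $t$. Let $\Gamma:\X\to\mathbf A^1\times\X$ be the graph of $f$. We view objects on $\mathbf A^1\times\X$ as $\mathsf W$-modules in $\DMod(\X)$. As usual, $\Gamma_*j_*\omega$ is the equivariant module $\Oo[f^{-1},s]f^s$ on $\widetilde X$, on which $t$ acts by $g(s)f^s\mapsto g(s+1)f^{s+1}$. Consider the equivariant $\mathsf A$-submodule
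\[
\M:=\mathcal D_{\widetilde X}[s]f^s .
\]
By Step 1, there is locally a vector field $\xi$ with $\xi f=f$. Hence $\M=\mathcal D_{\widetilde X}f^s$ is coherent over $\mathcal D_{\widetilde X}$. \'Etale locally along its zero locus, $f$ is a monomial $\prod z_i^{a_i}$, and
\[
\prod_i\partial_i^{a_i}\cdot f^{s+1}=\prod_i\prod_{k=1}^{a_i}(a_is+k)\cdot f^s .
\]
So $b(s)\M\subseteq t\M$ for some product $b(s)$ of factors $vs+u$, with $u,v$ positive integers.

We claim that $\Gamma_*j_!\omega\simeq\mathsf W\otimes_{\mathsf A}\M$. Both sides become $\Gamma_*j_*\omega$ after inverting $t$. It remains to check, on $\widetilde X$, that the right side has no maps to objects supported on $t=0$. Such an object has the form $\delta\boxtimes N$, with $\delta=\mathsf W/\mathsf Wt$. The $\mathsf A$-module $\delta$ has an exhaustive filtration with one-dimensional quotients $K_n$, $n\geqslant0$, on which $t=0$ and $s=n$. We have
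\[
\Hom_{\mathsf A\otimes\mathcal D}(\M,K_n\otimes N)=\Hom_{K[s]\otimes\mathcal D}(\M/t\M,K_n\otimes N)=0,
\]
because $b(n)\ne0$. Since $\M$ is compact as a module over $\mathsf A\otimes\mathcal D_{\widetilde X}$, the claim follows.

Let $T$ be $\Oo_0^\dagger$ in the variable $t$, made into a right $\mathsf W$-module in the usual way, so that $t^n\cdot s=nt^n$. The claim and the projection formula give
\begin{equation}\label{eq:TM}
\Oo_f^\dagger\otimes j_!\omega\simeq T\otimes_{\mathsf W}\Gamma_*j_!\omega\simeq T\otimes_{\mathsf A}\M .
\end{equation}

\textit{Step 3: From $t=0$ to $y=\infty$.} The operator $y:=t^{-1}b(s)$ preserves $\M$. Let $\mathsf B\subseteq\mathsf A[t^{-1}]$ be generated by $s,t,y$, and let $\mathsf A'\subseteq\mathsf B$ be generated by $s,y$. We have $ys=(s-1)y$, and
\[
\mathsf A\subseteq\mathsf B\subseteq\mathsf A[t^{-1}],\qquad
\mathsf A'\subseteq\mathsf B\subseteq\mathsf A'[y^{-1}].
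\]
Ore localization is flat. So for a right $\mathsf B$-module $Q$ in $\V$, we have $Q\otimes_{\mathsf A}\mathsf B\simeq Q$ if $t$ is invertible on $Q$, and $Q\otimes_{\mathsf A'}\mathsf B\simeq Q$ if $y$ is invertible on $Q$.

The right module $\mathsf B/s\mathsf B$ has the basis $e_n=t^n$ for $n\geqslant0$ and $e_n=y^{-n}$ for $n<0$. Let $T'$ be obtained by enlarging its subspace $\mathsf A/s\mathsf A=K[t]$ to $T$, so that $T'=T\oplus\bigoplus_{n<0}Ke_n$. The action of $\mathsf B$ extends boundedly to $T'$, and
\[
e_n\cdot y=b(n-1)e_{n-1}\quad(n>0),\qquad e_n\cdot y=e_{n-1}\quad(n\leqslant0).
\]
The maps $\mathsf A/s\mathsf A\to T$ and $\mathsf B/s\mathsf B\to T'$ have the same cone, on which $t$ is invertible. Hence $T\otimes_{\mathsf A}\mathsf B\simeq T'$.

The integer $\prod_{m<n}(vm+u)$ divides $(vn+u)!$, and $|N!|\geqslant|p|^N$ for all $N$. So there is $c>0$ with
\[
c^n\leqslant|b(0)b(1)\cdots b(n-1)|\leqslant1\qquad(n\geqslant1).
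\]
It follows that the assignments $y^n\mapsto e_{-n}$ and $y^{-n}\mapsto e_n/(b(0)\cdots b(n-1))$, for $n\geqslant0$, define an isomorphism of bornological $K[y]$-modules $\Oo_\infty^\dagger\simeq T'$. In particular $y$ is invertible on $T'$, and
\[
T\otimes_{\mathsf A}\M\simeq T'\otimes_{\mathsf B}\M\simeq T'\otimes_{\mathsf A'}\M .
\]
The algebra $\mathsf A'$ is the Ore extension of $K[y]$ by the derivation $[s,-]$. So the last object is the cone of an endomorphism of $\Oo_\infty^\dagger\otimes_{K[y]}\M$.

\textit{Step 4: Conclusion.} The object $\kappa\otimes\M$ is coherent and is a direct image from $\widetilde X$, so it is compact. For a Banach functor $F$, Lemma \ref{lem:bounded} gives
\[
F\big(\Oo_\infty^\dagger\otimes_{K[y]}(\kappa\otimes\M)\big)=\Oo_\infty^\dagger\otimes_{K[y]}F(\kappa\otimes\M)=0 .
\]
By Lemma \ref{lem:basic}(iii), the same holds with $\omega$ in place of $\kappa$. By Step 3, the object \eqref{eq:TM} is negligible.
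\end{proof}

\subsection{Tame objects}

\begin{defn}
Let $Y$ be a smooth separated scheme of finite type. An object of $\D(Y)$ is \emph{tame} if it lies in the subcategory generated by the objects $\K\star P$. Here $\X$ is a smooth quotient stack, $\K\in\DMod(Y\times\X)$ is geometric, and $P\in\D(\X)$ is a Banach object.
\end{defn}

Taking $\K=\Delta_*\omega$ shows that the objects of $\Pp(Y)$ are tame. Smooth pullback preserves tame objects.

\begin{lem}\label{lem:tame}
\begin{enumerate}[(i)]
\item Let $h:Y\to\Y$ be a morphism to a smooth stack with affine diagonal. The partial left adjoint $h_!$ of $h^!:\D(\Y)\to\D(Y)$ is defined on tame objects, and on these it commutes with smooth base change. For $\K$ geometric and $Q\in\Pp(\X)$, one has $h_!(\K\star Q)=((h\times\id)_!\K)\star Q$.
\item Let $u:Y_f\to Y$ be the inclusion, and let $M\in\D(Y_f)$ be tame and negligible. Then $u_!M$ is negligible.
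\end{enumerate}
\end{lem}
\begin{proof}
(i): Let $P$ be a Banach object. The functor $F=\langle-,P\rangle:\DMod(\X)\to\V$ preserves compact objects, so its right adjoint $F^R$ preserves colimits. Then $\id\otimes F^R$ is right adjoint to $-\star P$ and commutes with $h^!\otimes\id$. Thus
\[
\Hom(\K\star P,h^!N)=\Hom((h\times\id)_!\K,(\id\otimes F^R)N)=\Hom(((h\times\id)_!\K)\star P,N).
\]
Base change follows from the holonomic case. All the assertions pass to colimits.

(ii): By (i), we have $\Oo_f^\dagger\otimes u_!(\K\star P)=(\Oo_f^\dagger\otimes(u\times\id)_!\K)\star P$, which is negligible by Theorem \ref{thm:fuchs}. So $\Oo_f^\dagger\otimes u_!M$ is negligible for every tame $M$. Now apply Lemma \ref{lem:basic}(v).
\end{proof}

\section{Stratifications on affine schemes}\label{sec:affine}

Let $Y=\Spec R$ be smooth. An object of $\D(Y)$ is a Banach object if and only if its underlying object of $\V$ is compact. Such objects are compact in $\D(Y)$, by Lemma \ref{lem:basic}(ii). Since $R$ is perfect over $R\otimes R$, they are stable under $\otimes$. Consequently, tensoring with an object of $\Pp(Y)$ preserves both $\Pp(Y)$ and $\N(Y)$.

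For an affinoid subdomain $U\subseteq Y^{\an}$, the algebra $\Oo_U$ with its connection is an idempotent Banach object. Let $\D(U)\subseteq\D(Y)$ be the full subcategory of $\Oo_U$-modules. Put $\Pp(U):=\Pp(Y)\cap\D(U)$ and $\N(U):=\N(Y)\cap\D(U)$.

Recall from \cite[\S4.13]{Soor} that $\Strat(U)=\QCoh(U_{\mathrm{str}})$, where the prestack $U_{\mathrm{str}}$ is the geometric realization of the germs of the diagonals in $U^{\bullet+1}$. For a general rigid space, $\Strat$ is the limit over the affinoids mapping to it. Replacing germs by formal completions defines prestacks $U_{\inf}$ and $Y_{\inf}$, with natural morphisms
\begin{equation}\label{eq:roof}
U_{\mathrm{str}}\xleftarrow{\ g\ }U_{\inf}\longrightarrow Y_{\inf}.
\end{equation}
The description of $\mathcal D$-modules as crystals \cite{GR}, tensored with $\V$, gives $\QCoh(Y_{\inf})=\D(Y)$. The second morphism is affine with algebra $\Oo_U$, so $\QCoh(U_{\inf})=\D(U)$.

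Let $J_U\in\D(Y\times Y)$ be the algebra of germs along the diagonal of $U\times U$. It is the filtered colimit of the Banach objects $\Oo_\Omega$, where $\Omega$ runs over the affinoid neighbourhoods of the diagonal in $U\times U$. Forgetting the second variable, we also view $J_U$ as an object of $\Pp(U)$.

Call $U$ \emph{small} if it lies in a Zariski open with \'etale coordinates $x_1,\dots,x_d$. In that case \cite[\S4.16]{Soor} gives
\begin{equation}\label{eq:J}
J_U\simeq\Oo(U)\otimes K\{t\},\qquad t_i=1\otimes x_i-x_i\otimes1,
\end{equation}
where $K\{t\}$ is the algebra of germs at $0\in\mathbf A^d$. Differentiation in the first variable is $\partial_{x_i}-\partial_{t_i}$, and in the second variable it is $\partial_{t_i}$.

\begin{prop}\label{prop:affinoid}
\begin{enumerate}[(i)]
\item The functor $g^*:\Strat(U)\to\D(U)$ is fully faithful, with image $\Pp(U)$.
\item There are no non-zero maps from $\Pp(U)$ to $\N(U)$, and together these generate $\D(U)$.
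\item If $U$ is small, then $\Pp(U)$ is generated by the objects $J_U\otimes V$ with $V\in\V$.
\end{enumerate}
\end{prop}
\begin{proof}
In Steps 1 to 4, we assume that $U$ is small.

\textit{Step 1: Full faithfulness.} Every morphism from an affine $S$ to $U_{\mathrm{str}}$ lifts to $U$. By \eqref{eq:J}, the base change of $g$ to $S$ is the product of $S$ with the quotient of the germ of $0\in\mathbf A^d$ by formal translations. Sheaves on it are $\Oo(S)\otimes K\{t\}$-modules in $\D(\mathbf A^d)$, and direct image to $S$ is the de Rham complex $\mathrm{DR}_t$. This functor preserves colimits, is $\QCoh(S)$-linear and commutes with base change in $S$. Hence $g_*$ preserves colimits and satisfies base change and the projection formula. Integration is bounded on $K\{t\}$, so $\mathrm{DR}_t(K\{t\})=K$. Therefore $g_*1=1$, and $g^*$ is fully faithful.

\textit{Step 2: The kernel of $g^*g_*$.} The prestack $U_{\inf}\times_{U_{\mathrm{str}}}U_{\inf}$ is affine over $Y_{\inf}\times Y_{\inf}$, with algebra $J_U$. By base change, up to a shift,
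\begin{equation}\label{eq:kernel}
g^*g_*(\Oo_U\otimes M)\simeq J_U\star M=\colim_\Omega\Oo_\Omega\star M\qquad(M\in\D(Y)).
\end{equation}
The composite of $\Oo_\Omega\star-$ with the forgetful functor to $\V$ is a Banach functor. So $\Oo_\Omega\star-$ sends compact objects to Banach objects and kills negligible objects. Hence the image of $g^*$ lies in $\Pp(U)$, and $\N(U)\subseteq\ker g_*$. Taking $M=\mathcal D_Y\otimes V$ in \eqref{eq:kernel} shows that the objects $J_U\otimes V$ generate the image of $g^*$.

\textit{Step 3: Banach objects are stratifications.} Let $P\in\D(U)$ be a Banach object. Put $N=J_U\otimes_RP$, using the second variable, and view it as an object of $\D(\mathbf A^d)$ in the coordinates $t$. On underlying objects of $\V$, the counit $g^*g_*P\to P$ is evaluation at the origin $i:0\to\mathbf A^d$:
\[
\mathrm{DR}_t(N)=\uHom(\omega,N)\longrightarrow\uHom(i_*i^!\omega,N)=i^!N .
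\]
Let $j$ be the inclusion of $\mathbf A^d\setminus0$. The fibre of this map is $\uHom(j_*\omega,N)$, which is a shift of $\langle j_!\omega,N\rangle$.

For small $r$, the Taylor expansion $R\to J_U$ factors through $J_r=\Oo(U\times\{|t|\leqslant r\})$. Then $N=K\{t\}\otimes N_r$, where $N_r=J_r\otimes_RP$ is a Banach object on $\mathbf A^d$. So it suffices to show that $K\{t\}\otimes j_!\omega$ is negligible. By the \v Cech resolution, $j_!\omega$ is a finite colimit of $!$-extensions from the opens $\mathbf A^d_f$, where $f$ is a product of a non-empty set of coordinates. For such $f$, we have $K\{t\}=K\{t\}\otimes\Oo_f^\dagger$. Since $K\{t\}\in\Pp(\mathbf A^d)$, Theorem \ref{thm:fuchs} gives the claim. The category $\Pp(U)$ is generated by its Banach objects, so (i) and (iii) follow.

\textit{Step 4: The kernel of $g_*$.} Suppose that $M\in\D(U)$ has $g_*M=0$, and let $P$ be a Banach object on $Y$. By Step 3, $\Oo_U\otimes P=g^*E$ for some $E$. Then $g_*(M\otimes P)=g_*M\otimes E=0$. So the de Rham cohomology of $M\otimes P$ vanishes, that is, $\langle M,P\rangle=0$. Thus $\ker g_*=\N(U)$, which gives (ii).

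\textit{Step 5: General $U$.} Choose a finite covering by small affinoids, with intersections $U_I$. By Lemma \ref{lem:flat} and Tate acyclicity, each $M\in\D(U)$ is the finite limit of the objects $\Oo_{U_I}\otimes M$, and $\D(U)=\lim_I\D(U_I)$. Also $\Strat(U)=\lim_I\Strat(U_I)$ by \cite[\S4.14]{Soor}. An object $M$ lies in $\Pp(Y)$, or in $\N(Y)$, if and only if every $\Oo_{U_I}\otimes M$ does. So (i) and (ii) follow from the small case.
\end{proof}

\begin{thm}\label{thm:affine}
Let $Y$ be a smooth affine scheme.
\begin{enumerate}[(i)]
\item $\N(Y)$ is the right orthogonal of $\Pp(Y)$. In particular $\Pp(Y)\to\DMod(Y)^{\an}$ is an equivalence.
\item There is an equivalence $\Strat(Y^{\an})\simeq\DMod(Y)^{\an}$, natural for pullback along smooth morphisms.
\end{enumerate}
\end{thm}
\begin{proof}
Choose generators $z_1,\dots,z_n$ of $R$. Let $Y_r$ be the affinoid on which all $|z_i|\leqslant r$, and put
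\[
I_r:=\bigotimes_i\Fib(\Oo\to\Oo_{|z_i|\geqslant r}),\qquad I:=\colim_rI_r .
\]
These are idempotent coalgebras. By \eqref{eq:cover} and Lemma \ref{lem:flat}, $I_r$ is a Banach object of $\D(Y_r)$, and $\Oo_{Y_r}\otimes I_{r'}=\Oo_{Y_r}$ for $r<r'$.

(i): Let $P$ be a Banach object. For $r\gg0$, all $\Oo_{|z_i|\geqslant r}\otimes P$ vanish by Lemma \ref{lem:bounded}, so $P=I_r\otimes P\in\Pp(Y_r)$. By \eqref{eq:cover}, the cone of $M\to\Oo_{Y_r}\otimes M$ is a finite extension of modules over the algebras $\Oo_{|z_i|\geqslant r}$. Hence $\Hom(P,M)=\Hom(P,\Oo_{Y_r}\otimes M)$. This vanishes for negligible $M$, by Proposition \ref{prop:affinoid}(ii).

For any $M$, the cone of $I\otimes M\to M$ is negligible, because $I\otimes P=P$. Also $I\otimes M$ is a colimit of objects of the categories $\D(Y_r)$. So $\Pp(Y)$ and $\N(Y)$ generate $\D(Y)$. As $\Pp(Y)$ is generated by compact objects, the projection onto its right orthogonal preserves colimits. This projection therefore takes values in $\N(Y)$, which proves (i).

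(ii): The morphisms \eqref{eq:roof} make sense for every smooth affinoid $U$ mapping to $Y^{\an}$. Taking limits over these gives functors
\[
\Strat(Y^{\an})\xrightarrow{\ \alpha\ }\lim_U\QCoh(U_{\inf})\xleftarrow{\ \beta\ }\D(Y),
\]
natural in $Y$. The $Y_r$ are cofinal, so the middle term is $\lim_r\D(Y_r)$. The kernels of $\Oo_{Y_r}\otimes-$ and $I_r\otimes-$ are interleaved, so the two towers of Verdier quotients have the same limit (compare \cite[\S4.6]{Soor}). The limit of the categories $I_r\otimes\D(Y)$ is also their colimit along the inclusions, which is $I\otimes\D(Y)$. So $\beta$ identifies with $I\otimes-$. It is a Verdier quotient whose kernel lies in $\N(Y)$.

By Lemma \ref{lem:basic}(i), we obtain a functor $\Strat(Y^{\an})\to\DMod(Y)^{\an}$ which is natural for smooth morphisms. By Proposition \ref{prop:affinoid}(i), $\alpha$ is fully faithful, and its image consists of those $M=I\otimes M$ with $\Oo_{Y_r}\otimes M\in\Pp(Y)$ for all $r$. Since such an $M$ is the colimit of the objects $I_r\otimes\Oo_{Y_r}\otimes M$, this image is $\Pp(Y)$. Now apply (i).
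\end{proof}

\begin{rmk}
By the proof, the stratification attached to $M\in\D(Y)$ restricts on $U$ to $g_*(\Oo_U\otimes M)$. Let $U$ be small, and let $p:U\to U_{\mathrm{str}}$ be the projection. By \eqref{eq:kernel}, the module $\mathcal D_Y$ is sent to a shift of $p_*\Oo_U$, and $p^!p_*\Oo_U=\Dcap(U)$ by \cite[\S4.17]{Soor}. In this sense analytification is extension of scalars from $\mathcal D$ to $\Dcap$.
\end{rmk}

\begin{cor}\label{cor:generation}
Let $h:W\to Y$ be a morphism of smooth affine schemes.
\begin{enumerate}[(i)]
\item If $h$ is smooth and surjective, then $h_*\Pp(W)$ generates $\Pp(Y)$.
\item If $h$ is a closed immersion, then $h^!\Pp(Y)$ generates $\Pp(W)$.
\end{enumerate}
\end{cor}
\begin{proof}
(i): Let $P\in\D(Y_r)$ be a Banach object. Suppose first that $h$ has a section $e$, and choose an affinoid $\Omega\supseteq e(Y_r)$. Let $h_+$ be the right adjoint of $h^!$, which is a shift of $h_*$. The unit, followed by $e^!$ of the counit, gives maps
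\[
P\to h_+(\Oo_\Omega\otimes h^!P)\to e^!(\Oo_\Omega\otimes h^!P)=P
\]
whose composite is the identity. This settles the case with a section.

In general $h$ acquires a section over an affine \'etale cover of $Y$, so we may assume that $h$ is \'etale. Then each point of the Berkovich space $Y^{\an}$ has an affinoid neighbourhood $U$ over which some affinoid $U'\subseteq W^{\an}$ is finite \'etale and surjective. The trace makes $\Oo_U\otimes P$ a retract of $h_*(\Oo_{U'}\otimes h^!P)$. Cover $Y_r$ by finitely many such $U$, and apply Tate acyclicity.

(ii): By Tate acyclicity and Proposition \ref{prop:affinoid}(iii), $\Pp(W)$ is generated by the objects $J_{U\cap W}\otimes V$, where $U\subseteq Y^{\an}$ is small and $W$ is cut out on $U$ by $x_{e+1},\dots,x_d$. By \eqref{eq:J}, we have $h^!J_U=J_{U\cap W}\otimes K\{t_{e+1},\dots,t_d\}$, which has $J_{U\cap W}$ as a retract.
\end{proof}

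\section{Stratifications on stacks}\label{sec:stacks}

A \emph{chart} of a stack is a smooth morphism to it from an affine scheme of finite type.

\subsection{Banach objects come from charts}

\begin{thm}\label{thm:local}
Let $\Y$ be a smooth quotient stack, and let $\pi:Y\to\Y$ be a surjective chart. Then $\pi_*\Pp(Y)$ generates $\Pp(\Y)$. Consequently, $M\in\D(\Y)$ is negligible if and only if $\pi^!M$ is.
\end{thm}

The second assertion follows from the first, since $\langle M,\pi_*P\rangle=\langle\pi^!M,P\rangle$. By Corollary \ref{cor:generation}(i), applied to the fibre product of two charts, the first assertion does not depend on $\pi$. We say that $\Y$ \emph{satisfies} (L) if it holds. The proof needs three lemmas.

\begin{lem}\label{lem:generic}
Every non-empty reduced quotient stack has a non-empty smooth open substack which satisfies \textup{(L)}.
\end{lem}
\begin{proof}
Write the stack as $\Z=\widetilde Z/H$. By Rosenlicht's theorem and generic smoothness, after shrinking there is a smooth surjection $\widetilde Z\to S$ onto a smooth affine scheme, whose fibres are the orbits. After shrinking $S$, there is a finite \'etale cover $Z_0\to S$ which lifts to $\widetilde Z$. The map $H\times Z_0\to\widetilde Z$ is smooth and surjective on each fibre over $S$. So $\sigma:Z_0\to\Z$ is a surjective chart.

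Let $\mathcal L$ be the direct image of $\omega$ under $Z_0\times_\Z Z_0\to Z_0\times_SZ_0$. It is holonomic, so after shrinking $S$ again it has $\Oo$-coherent cohomology. By base change,
\[
\sigma^!\sigma_*M=q_{1,*}(\mathcal L\otimes q_2^!M),
\]
where $q_1,q_2$ are the finite \'etale projections of $Z_0\times_SZ_0$. Hence $\sigma_*$ preserves coherent objects, and therefore compact objects.

So $\sigma_*$ has a colimit-preserving right adjoint $\rho$, whose dual is a left adjoint $\sigma_!$ of $\sigma^!$. As $\sigma_!$ preserves compact objects, $\rho$ preserves Banach objects. The functor $\sigma^!$ is conservative and preserves colimits. So the identity of $\DMod(\Z)$ is the geometric realization of the functors $(\sigma_!\sigma^!)^{n+1}$. By duality, it is also the geometric realization of the functors $(\sigma_*\rho)^{n+1}$. Evaluating on Banach objects proves (L).
\end{proof}

The next lemma is an instance of the relation between adjoint functors and Verdier dual kernels studied in \cite{Kernels}.

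\begin{lem}\label{lem:hom}
Let $\pi:Y\to\Y$ be a chart of a smooth quotient stack, and let $u:Y_f\to Y$ be a principal open. For a Banach object $P\in\D(Y)$ and any $Q\in\D(\Y)$, one has
\[
\Hom(\pi_*u_*u^!P,Q)\simeq\Hom\big(P,((u,\pi u)_!\omega)\star Q\big).
\]
\end{lem}
\begin{proof}
We may assume that $Y$ has pure dimension $d$. Let $F=\langle-,P\rangle:\DMod(Y)\to\V$, with right adjoint $F^R$. Let $\Theta$ be the functor from $\D(Y)$ to complexes of vector spaces which sends $M\otimes V$ to $\langle M,F^RV\rangle$. For a compact $\K\in\DMod(Y\times\Y)$, we have
\[
\Hom((F\otimes\id)\K,Q)=\langle\mathbf D\K,(F^R\otimes\id)Q\rangle=\Theta(\mathbf D\K\star Q).
\]
Take $\K=(u,\pi u)_*\omega$, so that $\mathbf D\K=(u,\pi u)_!\omega[-2d]$. The left side becomes $\Hom(\pi_*u_*u^!P,Q)$. The same formula with $\Y=Y$ and $\K=\Delta_*\omega$ gives $\Hom(P,-)=\Theta[-2d]$. Combining the two proves the lemma.
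\end{proof}

\begin{lem}\label{lem:glue}
Let $\Y$ be a smooth quotient stack, let $i:\Z\to\Y$ be a smooth closed substack, and let $j:\U\to\Y$ be its complement. If $\U$ and $\Z$ satisfy \textup{(L)}, so does $\Y$.
\end{lem}
\begin{proof}
Fix a surjective chart $\pi:Y\to\Y$. Let $\Pp=\Pp(\Y)$, let $\Pp'$ be generated by $\pi_*\Pp(Y)$, and let $\Pp_0=j_*\Pp(\U)$. By (L) for $\U$, the category $\Pp_0$ is generated by direct images of Banach objects on principal opens $Y_f\subseteq\pi^{-1}\U$. So $\Pp_0\subseteq\Pp'\subseteq\Pp$. By Lemma \ref{lem:basic}(ii) and (iii), all three are generated by Banach objects which are compact in $\D(\Y)$. The functor $i^!$ induces
\[
\bar\imath:\Pp/\Pp_0\to\Pp(\Z).
\]

\textit{Step 1: For $E\in\Pp'$ and $Q\in\Pp$, the map $\Hom_{\Pp/\Pp_0}(E,Q)\to\Hom(i^!E,i^!Q)$ is an equivalence.} We may replace $Q$ by its projection to the right orthogonal of $\Pp_0$. The source is then $\Hom(E,Q)$, and the fibre of the map is $\Hom(j_*j^!E,Q)$. We may also assume that $E=\pi_*P$, with $P$ a Banach object. By the \v Cech resolution, it suffices to prove that
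\begin{equation}\label{eq:vanish}
\Hom(\pi_*u_*u^!P,Q)=0
\end{equation}
for each principal open $u:Y_f\to Y$ contained in $\pi^{-1}\U$.

Consider the tame object $\Psi:=((\id,\pi u)_!\omega)\star Q\in\D(Y_f)$. For a Banach object $P'$ on $Y_f$, Lemma \ref{lem:hom} for the chart $\pi u$ gives
\[
\Hom(P',\Psi)=\Hom(\pi_*u_*P',Q)=0,
\]
because $\pi_*u_*P'\in\Pp_0$. So $\Psi$ is negligible, by Theorem \ref{thm:affine}(i). By Lemma \ref{lem:tame}, the object $u_!\Psi=((u,\pi u)_!\omega)\star Q$ is negligible too. Now Lemma \ref{lem:hom} and Theorem \ref{thm:affine}(i) give \eqref{eq:vanish}.

\textit{Step 2: The functor $\bar\imath:\Pp'/\Pp_0\to\Pp(\Z)$ is an equivalence.} It preserves colimits, and it is fully faithful by Step 1. Its image generates $\Pp(\Z)$, by base change, Corollary \ref{cor:generation}(ii) for $\pi^{-1}\Z\subseteq Y$, and (L) for $\Z$.

\textit{Step 3: The functor $\bar\imath$ kills no non-zero compact object.} Let $X\in\Pp/\Pp_0$ be compact, with $\bar\imath X=0$. By the Thomason--Neeman theorem \cite{Neeman}, $X\oplus X[1]$ is the image of a compact object $X'$ of $\Pp$. This lies in the thick subcategory spanned by the generators, so it is a Banach object. Since $i^!X'=0$, we have $X'=j_*j^!X'$. By Lemma \ref{lem:basic}(i), $X'\in\Pp_0$. So $X=0$.

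\textit{Step 4: Conclusion.} Let $Q=\kappa\otimes P$ be one of the compact generators of $\Pp$. Then $i^!Q=\kappa\otimes i^!P$ is compact, by Lemma \ref{lem:basic}(i) and (iii). By Step 2, there is an equivalence $\bar\imath E\simeq i^!Q$ with $E$ compact in $\Pp'/\Pp_0$, hence compact in $\Pp/\Pp_0$. By Step 1, it lifts to a map $E\to Q$ in $\Pp/\Pp_0$. The cone of this map vanishes by Step 3. So $Q\in\Pp'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\U$ be maximal among the open substacks which satisfy (L). If $\U\ne\Y$, Lemma \ref{lem:generic} gives a non-empty smooth open $\Z$ of the reduced complement which satisfies (L). Then $\U\cup\Z$ is open in $\Y$ and satisfies (L) by Lemma \ref{lem:glue}, a contradiction.
\end{proof}

\subsection{Descent}

\begin{defn}\label{defn:admissible}
A smooth algebraic stack $\Y$ is \emph{admissible} if it is an increasing union of open quotient substacks $j_n:\U_n\to\Y$ such that each $j_n^!:\DMod(\Y)\to\DMod(\U_n)$ has a left adjoint $j_{n,!}$.
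\end{defn}

An admissible stack has affine diagonal. The functors $j_{n,!}$ preserve compact objects, so $\DMod(\Y)$ is compactly generated. The stack $\Bun_G$ is admissible. Indeed, quasi-compact opens with the required left adjoints exist by the main theorem of \cite{DG15}. Each becomes a separated scheme after adding a level structure along a divisor $mx$ with $m\gg0$, and the group $G(\Oo_{mx})$ is connected.

Let $h:Y\to\Y$ be a smooth surjection from a disjoint union of affine schemes, with \v Cech nerve $h_\bullet:Y_\bullet\to\Y$. The analytic stack $\Y^{\an}$ is presented by the groupoid $Y_\bullet^{\an}$, and we define
\[
\Strat(\Y^{\an}):=\lim_{[n]\in\Delta}\Strat(Y_n^{\an}).
\]
Theorem \ref{thm:A} shows in particular that this is independent of $h$. For a separated scheme it agrees with the definition of \cite{Soor}, by taking a Zariski cover and using the sheaf property \cite[\S4.14]{Soor}.

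\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $\mathscr S(\Y):=\DMod(\Y)^{\an}$. For a disjoint union of affine schemes, let $\mathscr S$ denote the product over the pieces. A limit over $\Delta$ can be computed using only face maps, and these are smooth. So by Theorem \ref{thm:affine}(ii), we must show that
\[
\Phi:\mathscr S(\Y)\to\lim_{[n]\in\Delta_{\mathrm{inj}}}\mathscr S(Y_n)
\]
is an equivalence.

\textit{Step 1: The functor $h^!:\mathscr S(\Y)\to\mathscr S(Y)$ is conservative.} Suppose that $M\in\D(\Y)$ is negligible on each affine piece of $Y$. Each $\U_n$ is covered by finitely many affine opens of these pieces. So $j_n^!M$ is negligible, by Theorem \ref{thm:local}. By Lemma \ref{lem:functorial}, so is $M=\colim_nj_{n,!}j_n^!M$.

\textit{Step 2: For a morphism $a:W\to W'$ of smooth affine schemes, $a_!$ sends tame negligible objects to negligible objects.} Factor $a=\bar au$, where $\bar a$ is proper and $u:W\to\overline W$ is the complement of a divisor in a smooth scheme. Cover $\overline W$ by affine opens on which this divisor is principal. If $M$ is tame and negligible, then $u_!M$ is negligible on each of them, by Lemma \ref{lem:tame}. So it is negligible by Theorem \ref{thm:local}. Then $a_!M=\bar a_*u_!M$ is negligible by Lemma \ref{lem:basic}(i).

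\textit{Step 3: Left adjoints.} Let $a:W\to\Y$ be a chart, and let $P\in\Pp(W)$. The object $a_!P$ exists by Lemma \ref{lem:tame}(i). It is left orthogonal to $\N(\Y)$, by Theorem \ref{thm:affine}(i). Hence
\[
\Hom_{\mathscr S(\Y)}(a_!P,M)=\Hom(a_!P,M)=\Hom(P,a^!M)=\Hom_{\mathscr S(W)}(P,a^!M).
\]
Since $\Pp(W)\simeq\mathscr S(W)$, the functor $a^!:\mathscr S(\Y)\to\mathscr S(W)$ has a left adjoint $a_\sharp$, given by $a_!$ on $\Pp(W)$.

\textit{Step 4: Base change.} Let $b:W'\to\Y$ be a second chart. Let $b'$ and $a'$ be the projections of the affine scheme $W''=W\times_\Y W'$ to $W$ and $W'$. For $P\in\Pp(W)$, choose $P''\to b'^!P$ with $P''\in\Pp(W'')$ and with negligible cone $M$. The base change map $a'_\sharp b'^!P\to b^!a_\sharp P$ is represented by
\[
a'_!P''\to a'_!b'^!P\xrightarrow{\ \sim\ }b^!a_!P,
\]
where the second map is an equivalence by Lemma \ref{lem:tame}(i). The object $M$ is tame, since $P''$ and $b'^!P$ are. So the cone $a'_!M$ of the first map is negligible by Step 2. Thus $a'_\sharp b'^!\simeq b^!a_\sharp$.

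\textit{Step 5: Conclusion.} By Step 3, $\Phi$ has the left adjoint $(M_n)\mapsto\colim_nh_{n,\sharp}M_n$. Let
\[
\Phi':\mathscr S(Y)\to\lim_{[n]\in\Delta_{\mathrm{inj}}}\mathscr S(Y\times_\Y Y_n)
\]
be the analogous functor after base change along $h$. By Theorem \ref{thm:affine}(ii), it identifies with the corresponding functor for $\Strat$. It is therefore an equivalence, because $\Strat$ is functorial for all morphisms and $Y\times_\Y Y_\bullet\to Y$ is split.

Pullback along $h$ intertwines $\Phi$ with $\Phi'$. By Step 4, it also intertwines their left adjoints. By Step 1, applied to $\Y$ and to the affine pieces of the $Y_n$, it is conservative on both the source and the target of $\Phi$. Hence the unit and counit for $\Phi$ are equivalences.
\end{proof}

\section{The spectral side}\label{sec:spectral}

\subsection{Categories which are proper over a scheme}

Let $B$ be a quasi-projective scheme. Tensoring with the algebras $\Oo_U$ defines a symmetric monoidal functor $\QCoh(B)_\V\to\QCoh(B^{\an})$. The first assertion below is the bornological form of a theorem of Clausen--Scholze \cite{CS}.

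\begin{lem}\label{lem:infinity}
There is an idempotent algebra $\Oo_\partial\in\QCoh(B)_\V$ such that $\QCoh(B^{\an})$ is the quotient of $\QCoh(B)_\V$ by the $\Oo_\partial$-modules. One has $\Oo_\partial\otimes P=0$ for every Banach object $P$.
\end{lem}
\begin{proof}
Choose a compactification $u:B\to\overline B\subseteq\mathbf P^N$ whose boundary is a Cartier divisor $Z$. Cover $\overline B^{\an}$ by finitely many affinoids $U=\Omega\cap\overline B^{\an}$ on which $Z$ has an equation $f$, where $\Omega$ is an affinoid in a standard chart of $\mathbf P^{N,\an}$.

The map $\Oo\to\lim_I\Oo_{U_I}$ is an equivalence in $\QCoh(\overline B)_\V$. Indeed, it suffices to check this on global sections after twisting by each $\Oo(n)$. There it follows from classical GAGA, since a complex of Banach spaces with finite-dimensional cohomology is strict. By Lemma \ref{lem:flat}, it follows that
\[
\QCoh(\overline B)_\V\simeq\lim_I\QCoh(U_I)=\QCoh(\overline B^{\an}).
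\]
By \cite[\S\S4.7--4.10]{Soor}, $\QCoh(B^{\an})$ is the quotient of this category by the modules over an idempotent algebra $\Oo_Z^\dagger$. Its restriction to $U$ is $\Oo_0^\dagger\otimes_{K[f]}\Oo(U)$. The quotient functor factors through $u^*$, so we can take $\Oo_\partial=u^*\Oo_Z^\dagger$.

Let $P$ be a Banach object. Its direct image on $\mathbf P^N$ is a Banach object. By Beilinson's resolution of the diagonal, this direct image lies in the thick subcategory spanned by the objects $\Oo(n)\otimes V$, with $V$ compact. So the sections of $\Oo_U\otimes u_*P$ form a compact object of $\V$, on which $f$ is invertible. Lemma \ref{lem:bounded} with $y=f^{-1}$ shows that $\Oo_Z^\dagger\otimes u_*P$ vanishes on $U$.
\end{proof}

Let $\C$ be a compactly generated $\QCoh(B)$-module category, and let $c\in\C$ be compact. Since $\QCoh(B)$ is rigid, the functor $-\otimes c:\QCoh(B)\to\C$ has a right adjoint $\sHom_B(c,-)$ which preserves colimits and is $\QCoh(B)$-linear. We call $\C$ \emph{proper over $B$} if $\sHom_B(c,c')$ is a bounded coherent complex for all compact $c,c'$.

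\begin{prop}\label{prop:proper}
If $\C$ is proper over $B$, then $\C^{\an}\simeq\C\otimes_{\QCoh(B)}\QCoh(B^{\an})$. In particular $\QCoh(B)^{\an}\simeq\QCoh(B^{\an})$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:infinity}, the right side is the quotient of $\C_\V$ by the $\Oo_\partial$-modules. We show that these are the negligible objects.

Let $F$ be a Banach functor, and let $c$ be compact. Then $F(-\otimes c)$ is a Banach functor on $\QCoh(B)$. By self-duality it has the form $\Gamma(B,-\otimes P)$, with $P$ a Banach object. So $F(\Oo_\partial\otimes c)=0$ by Lemma \ref{lem:infinity}. The objects $\Oo_\partial\otimes c\otimes V$ generate the $\Oo_\partial$-modules, so these are negligible.

Conversely, let $M$ be negligible. For each affinoid $U$, the functor $\Gamma(B,\Oo_U\otimes\sHom_B(c,-))$ is a Banach functor, by properness and Lemma \ref{lem:flat}. So $\sHom_B(c,M)$ vanishes on $B^{\an}$, and is therefore an $\Oo_\partial$-module. By linearity, $M\to\Oo_\partial\otimes M$ becomes an equivalence under each $\sHom_B(c,-)$. Hence it is an equivalence.
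\end{proof}

\subsection{Local systems}

Write $\LS=\LS_{\check G}$. Framing at a point $x\in C$ gives $\LS=\LS^x/\check G$, where $\LS^x$ is a quasi-smooth derived scheme \cite{AG}. By Simpson \cite{Simpson}, its classical truncation has a good quotient $M_{\mathrm{dR}}$ by $\check G$, which is quasi-projective. In particular, the preimage in $\LS$ of an affine open of $M_{\mathrm{dR}}$ is the quotient of an affine derived scheme by $\check G$.

\begin{lem}\label{lem:B}
There is a morphism from $\LS$ to an open subscheme $B$ of a projective space which induces a closed immersion $M_{\mathrm{dR}}\to B$.
\end{lem}
\begin{proof}
Simpson's construction, applied to a faithful representation of $\check G$, gives an ample line bundle on $M_{\mathrm{dR}}$. Its pullback is a product of powers of determinants of cohomology of twists of the associated vector bundle. So this pullback is the restriction of a line bundle $\mathcal L$ on $\LS$. Choose sections $s_i$ of a power of the ample bundle whose non-vanishing loci are affine and cover $M_{\mathrm{dR}}$.

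A power of each $s_i$ lifts to $\LS$. To see this, use the finite Postnikov tower of $\Oo_{\LS}$. The obstruction to lifting a section $s$ of $\mathcal L^a$ through the $k$-th square-zero extension is a class $o(s)\in H^{k+1}(\pi_k\Oo\otimes\mathcal L^a)$, and $o(s^m)=ms^{m-1}o(s)$. If the non-vanishing locus of $s$ is the preimage of an affine open, then $o(s)$ vanishes there. So $o(s)$ is killed by a power of $s$, and $o(s^m)=0$ for $m\gg0$.

Now choose generators of the ring of functions on each $\{s_i\ne0\}\subseteq M_{\mathrm{dR}}$. They lift to its preimage in $\LS$, and they extend to global sections after multiplication by a power of the lifted $s_i$. Arrange that these sections and the powers of the $s_i$ all have the same degree. They define a morphism to a projective space, and we take $B$ to be the union of the coordinate charts corresponding to the $s_i$.
\end{proof}

\begin{lem}\label{lem:nilp}
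Let $\LS\to B$ be a morphism to a quasi-projective scheme which induces a closed immersion $M_{\mathrm{dR}}\to B$. Then $\IndCoh_{\Nilp}(\LS)$ is proper over $B$.
\end{lem}
\begin{proof}
We use the following results of \cite{AG}. The category is compactly generated, and its compact objects are the coherent complexes with singular support in $\Nilp$. Let $c,c'$ be two of these, and let $S/\check G$ be the preimage of an affine open $B_0\subseteq B$. The scheme $\operatorname{Sing}(S)$ classifies pairs $(\sigma,N)$, with $\sigma\in S$ and $N$ a horizontal section of the adjoint bundle. Its ring of functions $\mathsf S$ is graded, with the linear functions of $N$ in degree $2$. The graded module $E=\operatorname{Ext}^*_S(c,c')$ is finitely generated over $\mathsf S$, and it is supported on the locus where $N$ is nilpotent.

The cohomology of $\sHom_B(c,c')$ over $B_0$ is $E^{\check G}$. By reductivity, this is a finite module over the finitely generated algebra $\mathsf S^{\check G}$, whose degree zero part is a quotient of $\Oo(B_0)$. It suffices to show that every invariant $\phi$ of positive degree vanishes on the nilpotent locus. For then these invariants act nilpotently, and $E^{\check G}$ is finite over $\Oo(B_0)$.

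Let $N$ be nilpotent. Being horizontal, it defines a flat reduction of $\sigma$ to the centralizer $Z$ of $N_x$. Let $\lambda$ be a Jacobson--Morozov cocharacter for $N_x$. Then $Z$ lies in the parabolic subgroup defined by $\lambda$, so the homomorphisms $\operatorname{Ad}\lambda(a):Z\to\check G$ extend to $a=0$. Also $\operatorname{Ad}\lambda(a)N_x=a^2N_x$. Hence $\lambda(a)\cdot(\sigma,N)$ has a limit of the form $(\sigma_0,0)$ as $a\to0$, and $\phi(\sigma,N)=\phi(\sigma_0,0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have equivalences
\[
\Strat(\Bun_G^{\an})\simeq\DMod(\Bun_G)^{\an}\simeq\IndCoh_{\Nilp}(\LS)^{\an}\simeq\IndCoh^{\an}_{\Nilp}(\LS).
\]
The first is Theorem \ref{thm:A}. The second is induced by \eqref{eq:GLC}, since $\C^{\an}$ depends only on $\C$. The third follows from Proposition \ref{prop:proper} and Lemma \ref{lem:nilp}, and it shows that the last category is independent of $B$. The square commutes by construction. Uniqueness holds because $\Strat(\Bun_G^{\an})$ is a Verdier quotient of $\DMod(\Bun_G)_\V$.
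\end{proof}

\begin{cor}
Let $M,M'\in\DMod(\Bun_G)$ be compact, with images $M^{\an},M'^{\an}$ in $\Strat(\Bun_G^{\an})$. Then
\[
\Hom(M^{\an},M'^{\an})\simeq R\Gamma\big(B^{\an},\sHom_B(\mathbf L_GM,\mathbf L_GM')^{\an}\big).
\]
If $\mathbf L_GM$ is supported over a finite subset of $M_{\mathrm{dR}}$, this equals $\Hom(M,M')$.
\end{cor}
\begin{proof}
Base change the $\QCoh(B)$-linear adjunction defining $\sHom_B(\mathbf L_GM,-)$ to $\QCoh(B^{\an})$, and apply Theorem \ref{thm:B}. A coherent complex with finite support has the same algebraic and analytic cohomology.
\end{proof}

\begin{cor}
For an abelian variety $A$ over $K$, there is an equivalence $\Strat(A^{\an})\simeq\QCoh(A^{\natural,\an})$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:A} and Proposition \ref{prop:proper} to the equivalence $\DMod(A)\simeq\QCoh(A^\natural)$ of \cite{Laumon,Rothstein}.
\end{proof}

\begin{thebibliography}{Soo24}

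\bibitem[AG15]{AG} D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. 21 (2015).

\bibitem[AW19]{AW} K.~Ardakov and S.~Wadsley, \emph{$\Dcap$-modules on rigid analytic spaces I}, J. reine angew. Math. 747 (2019).

\bibitem[BB21]{BB} T.~Bitoun and A.~Bode, \emph{Extending meromorphic connections to coadmissible $\Dcap$-modules}, J. reine angew. Math. 778 (2021).

\bibitem[Bod21]{Bode} A.~Bode, \emph{Six operations for D-cap-modules on rigid analytic spaces}, arXiv:2110.09398.

\bibitem[CS]{CS} D.~Clausen and P.~Scholze, \emph{Condensed mathematics and complex geometry}, arXiv:2605.11731.

\bibitem[Cla66]{Clark} D.~N.~Clark, \emph{A note on the $p$-adic convergence of solutions of linear differential equations}, Proc. Amer. Math. Soc. 17 (1966).

\bibitem[DG13]{DG13} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. 23 (2013).

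\bibitem[DG15]{DG15} V.~Drinfeld and D.~Gaitsgory, \emph{Compact generation of the category of D-modules on the stack of $G$-bundles on a curve}, Camb. J. Math. 3 (2015).

\bibitem[Gai16]{Kernels} D.~Gaitsgory, \emph{Functors given by kernels, adjunctions and duality}, J. Algebraic Geom. 25 (2016).

\bibitem[GLC]{GLC} D.~Arinkin, D.~Beraldo, J.~Campbell, L.~Chen, J.~F\ae rgeman, D.~Gaitsgory, K.~Lin, S.~Raskin and N.~Rozenblyum (in various combinations), \emph{Proof of the geometric Langlands conjecture I--V}, 2024; part I is arXiv:2405.03599.

\bibitem[GR14]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{Crystals and D-modules}, Pure Appl. Math. Q. 10 (2014).

\bibitem[Lau96]{Laumon} G.~Laumon, \emph{Transformation de Fourier g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.

\bibitem[Nee92]{Neeman} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. 25 (1992).

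\bibitem[Pir08]{Pirkovskii} A.~Yu.~Pirkovskii, \emph{Arens--Michael envelopes, homological epimorphisms, and relatively quasi-free algebras}, Trans. Moscow Math. Soc. 69 (2008).

\bibitem[RC24]{RC24} J.~E.~Rodr\'iguez Camargo, \emph{The analytic de Rham stack in rigid geometry}, arXiv:2401.07738.

\bibitem[RC25]{RC25} J.~E.~Rodr\'iguez Camargo, \emph{Cartier duality for gerbes of vector bundles}, arXiv:2512.24967.

\bibitem[Rot96]{Rothstein} M.~Rothstein, \emph{Sheaves with connection on abelian varieties}, Duke Math. J. 84 (1996).

\bibitem[Sch10]{Schmidt} T.~Schmidt, \emph{Stable flatness of nonarchimedean hyperenveloping algebras}, J. Algebra 323 (2010).

\bibitem[Sim94]{Simpson} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I, II}, Publ. Math. IH\'ES 79, 80 (1994).

\bibitem[Soo24]{Soor} A.~Soor, \emph{A six-functor formalism for quasi-coherent sheaves and stratifications on rigid-analytic varieties}, arXiv preprint, first version September 2024.

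\bibitem[Soo25]{Soor25} A.~Soor, \emph{D-cap modules are quasi-coherent sheaves on an analytic stack}, arXiv:2511.07792.

\bibitem[Sum74]{Sumihiro} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974).

\bibitem[Tay72]{Taylor} J.~L.~Taylor, \emph{A general framework for a multi-operator functional calculus}, Adv. Math. 9 (1972).

\bibitem[TV07]{TV} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).

\bibitem[Vig22]{Viguier} F.~Viguier, \emph{Fourier--Muka\"i transform for $\widehat{\mathcal D}^{(0)}$-modules over formal abelian schemes}, arXiv:2207.01857.

\end{thebibliography}

\end{document}
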